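\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{ass}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\dvir}{\mathrm{d}_{\mathrm{vir}}}

\begin{document}

\title{The Ehrenpreis problem for Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn and Markovi\'c proved that any two closed hyperbolic surfaces have finite covers whose marked length spectra are arbitrarily close.
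We determine all pairs of Hitchin representations with this property, where closeness is measured by Thurston's asymmetric metric.
Either both representations are Fuchsian, or they already agree on finite covers, up to duality.
We obtain the corresponding classification for Zariski dense Anosov representations into simple Lie groups, for negatively curved surfaces, and for all invariant hyperbolic metrics on surface groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S_1$ and $S_2$ be closed orientable surfaces of negative Euler characteristic, with fundamental groups $\Gamma_1$ and $\Gamma_2$.
Two hyperbolic structures on $S_1$ and $S_2$ rarely have a common finite cover.
Ehrenpreis \cite{Ehr70} conjectured that they always have one approximately: for every $\varepsilon>0$, there is a $(1+\varepsilon)$-quasiconformal homeomorphism between finite covers.
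This was proved by Kahn and Markovi\'c \cite{KM15}.
In particular, suitable covers are arbitrarily close in Thurston's asymmetric metric \cite{Thu86}, which compares the lengths of closed curves.

Hitchin representations into $\PSL(n,\R)$, and more generally Anosov representations \cite{Lab06,GW12}, are the higher rank counterparts of hyperbolic structures.
Carvajales, Dai, Pozzetti and Wienhard extended Thurston's metric to them \cite{CDPW}, so the question of Ehrenpreis can be asked in higher rank:
\emph{which pairs of representations become arbitrarily close on finite covers?}
This paper gives a complete answer for Hitchin representations.

Earlier work treats a fixed surface.
There, the pairs at distance zero are described by length spectrum rigidity, see \cite{DK00,CDPW} for representations, \cite{Ota90,Cro90} for Riemannian metrics and \cite{Fur02} for coarse metrics.
The stability estimates of \cite{GL19,But22} have constants that depend on the manifold, so they do not apply along a sequence of covers.
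For negatively curved metrics, some pairs can be told apart by a number: by \cite{CD04}, the quantity $(\mathrm{entropy})^2\cdot\mathrm{area}/|\chi|$ is an obstruction, and by \cite{Kat82} it distinguishes constant from variable curvature.
Our results decide the question for every pair. \\

We need some terminology.
A \emph{virtual isomorphism} is an isomorphism $\theta\colon\Lambda_1\to\Lambda_2$ between finite index subgroups $\Lambda_i<\Gamma_i$.
Given length functions $\ell_i\colon\Gamma_i\to\R$ with entropies $h_i$, their \emph{virtual Thurston distance} is
\begin{align}
\label{eq::dvir}
\dvir(\ell_1,\ell_2):=\inf_{\theta}\ \log\sup_{\gamma\in\Lambda_1\setminus\{e\}}\frac{h_2\,\ell_2(\theta\gamma)}{h_1\,\ell_1(\gamma)}\ \geq 0.
\end{align}
For a representation $\rho$ and a linear form $\varphi$ on the Cartan subspace, we use the length function $\ell^\varphi_\rho=\varphi\circ\lambda\circ\rho$, where $\lambda$ is the Jordan projection.
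Two representations $\rho_i\colon\Gamma_i\to\PSL(n,\R)$ are \emph{commensurable} if $\rho_2\circ\theta$ and $\rho_1|_{\Lambda_1}$ are conjugate in $\PGL(n,\R)$ for some $\theta$.
We write $\rho^*$ for the dual representation and $\iota$ for the opposition involution.

\begin{introtheorem}[Theorem \ref{thm::hitchin}]
\label{thm::hitchin_intro}
Let $\rho_i\colon\Gamma_i\to\PSL(n,\R)$ be Hitchin representations, and let $\varphi\neq0$ be a non-negative combination of the simple roots.
Then $\dvir(\ell^\varphi_{\rho_1},\ell^\varphi_{\rho_2})=0$ if and only if one of the following holds:
\begin{enumerate}
\item $\rho_1$ and $\rho_2$ are both Fuchsian;
\item $\rho_1$ and $\rho_2$ are commensurable;
\item $\varphi\circ\iota=\varphi$, and $\rho_1^*$ and $\rho_2$ are commensurable.
\end{enumerate}
\end{introtheorem}

This covers the spectral radius length, the Hilbert length and the simple root lengths.
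The proof does not use positivity, and it allows the two target groups to differ.

\begin{introtheorem}[Theorem \ref{thm::anosov}]
Let $\rho_i\colon\Gamma_i\to G_i$ be Zariski dense Anosov representations into adjoint simple real algebraic groups, with length functionals $\varphi_i$.
Then $\dvir(\ell^{\varphi_1}_{\rho_1},\ell^{\varphi_2}_{\rho_2})=0$ if and only if both groups are $\PGL(2,\R)$, or $\rho_2\circ\theta=\tau\circ\rho_1$ for a virtual isomorphism $\theta$ and an isomorphism $\tau\colon G_1\to G_2$ that takes $\varphi_1$ to a positive multiple of $\varphi_2$.
\end{introtheorem}

Both theorems come from a statement in coarse geometry.
We call a length function \emph{Fuchsian} if it is a positive multiple of the marked length spectrum of a hyperbolic structure.

\begin{introtheorem}[Corollary \ref{cor::metrics}]
\label{thm::metrics_intro}
Let $\ell_i$ be the stable length of a left-invariant Gromov hyperbolic metric on $\Gamma_i$ that is quasi-isometric to a word metric.
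Then $\dvir(\ell_1,\ell_2)=0$ if and only if both $\ell_i$ are Fuchsian, or $\ell_2\circ\theta$ is proportional to $\ell_1$ for a virtual isomorphism $\theta$.

In particular, two closed negatively curved surfaces are at virtual Thurston distance zero if and only if both have constant curvature or they have homothetic finite covers.
\end{introtheorem}

\begin{remark}
In all three theorems, the Fuchsian case of the ``if'' direction is the theorem of Kahn and Markovi\'c.
Our contribution is the ``only if'' direction.
Its proof uses compactness and gives no explicit lower bound for $\dvir$.
\end{remark}

The hypothesis $\dvir=0$ contains no local information.
It is a one-sided inequality for closed curves, and in a large cover all closed curves may be very long.
In Section \ref{sec::straightening}, we convert it into a Lipschitz inequality for an equivariant map, with an additive error that does not depend on the cover.
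In Section \ref{sec::defect}, we deduce from the entropy normalization that this inequality is almost an equality on most of the cover.
In Section \ref{sec::limit}, we pass to the limit and obtain an invariant probability measure on a space of rough isometries.
By ergodicity, these preserve Bowen--Margulis currents, and only Fuchsian currents have a non-discrete symmetry group.
Section \ref{sec::representations} applies this to representations.

\begin{remark}
The passage from lengths to Lipschitz maps goes back to \cite{Thu86}, see also \cite{GK17}.
Our construction is a coarse circumcenter argument, related to the fixed point property of injective hulls \cite{Lan13} and to the sub-actions of weak KAM theory.
Spaces of quasi-isometries were used as couplings by Gromov and Shalom \cite{Sha04}, and for hyperbolic lattices in \cite{BFS13}.
The ergodicity argument follows Sullivan \cite{Sul82} and Furman \cite{Fur02}.
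\end{remark}

\section{Preliminaries}

\subsection{Length functions}

Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least $2$.
Fix a word length $|\cdot|$, and denote its Gromov product by $(x|y)_w$.
There is $\delta\geq0$ such that
\begin{align}
\label{eq::hyperbolic}
(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta\qquad\text{for all }x,y,z,w\in\Gamma.
\end{align}
Geodesics are always word geodesics.
For a function $D\colon\Gamma\to\R$, we write $D(x,y):=D(x^{-1}y)$.

\begin{defi}
The function $D$ is \emph{admissible} if $D(e)=0$ and there is $A\geq1$ such that
\begin{itemize}
\item[(D1)] $D(\gamma)\geq|\gamma|/A-A$ for all $\gamma$;
\item[(D2)] $D(x,y)$ is $A$-Lipschitz in each variable for the word metric;
\item[(D3)] $|D(x,y)+D(y,z)-D(x,z)|\leq A$ whenever $y$ lies on a geodesic from $x$ to $z$.
\end{itemize}
\end{defi}

We do not require $D$ to be symmetric.

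\begin{ex}
\label{ex::metrics}
A left-invariant hyperbolic metric on $\Gamma$ that is quasi-isometric to the word metric is admissible.
Here (D3) is \cite[Theorem A.1]{BHM11}.
An example is the orbit metric in the universal cover of a negatively curved surface.
\end{ex}

\begin{lemma}
\label{lem::triangle}
If $D$ is admissible, there is $B\geq1$ such that for all $x,y,z\in\Gamma$,
\begin{align*}
-B\leq D(x,y)+D(y,z)-D(x,z)\leq B\big((x|z)_y+1\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $c$ be a point at uniformly bounded distance from all sides of a geodesic triangle with vertices $x,y,z$.
By (D2) and (D3), the middle expression equals $D(c,y)+D(y,c)+O(1)$.
Since $|y^{-1}c|=(x|z)_y+O(1)$, the two bounds follow from (D1) and (D2).
\end{proof}

Thus $D+B$ is subadditive.
The \emph{length function} and the \emph{entropy} of $D$ are
\begin{align*}
\ell(\gamma):=\lim_{k\to\infty}\frac{D(\gamma^k)}{k},\qquad h:=\limsup_{R\to\infty}\frac1R\log\#\{\gamma\mid D(\gamma)\leq R\}.
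\end{align*}
We have $0<h<\infty$, and $0<\ell(\gamma)\leq D(\gamma)+B$ for $\gamma\neq e$.
Counting only the elements of a finite index subgroup does not change $h$.

The next two lemmas are well known for metrics, see \cite{AL02} and \cite{CR22}.

\begin{lemma}
\label{lem::extension}
For every finite index subgroup $\Lambda<\Gamma$, there is $N$ with the following property.
For all $a,b\in\Gamma$, there is $s\in\Lambda$ with $|s|\leq N$ and $(a^{-1}|sb)_e\leq N$.
\end{lemma}

\begin{proof}
Otherwise there are $a_n,b_n$ with $(a_n^{-1}|sb_n)_e>n$ for all $s\in\Lambda$ of length at most $n$.
Along a subsequence, $a_n^{-1}\to\xi$ and $b_n\to\eta$ with $\xi,\eta\in\partial\Gamma$.
Then $s\eta=\xi$ for all $s\in\Lambda$.
But $\Lambda$ has no fixed point in $\partial\Gamma$.
\end{proof}

From now on, $D_i$ is an admissible function on $\Gamma_i$, with length function $\ell_i$ and entropy $h_i$.
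We take the same constants $\delta,A,B$ for $i=1,2$.

\begin{lemma}
\label{lem::nonuniform}
Let $\theta\colon\Lambda_1\to\Lambda_2$ be a virtual isomorphism with $\ell_2\circ\theta\leq K\ell_1$.
Then $D_2\circ\theta-KD_1$ is bounded above on $\Lambda_1$.
In particular, $Kh_2\geq h_1$.
\end{lemma}

\begin{proof}
In this proof, the terms $O(1)$ may depend on $\theta$ and $K$.
Let $\gamma\in\Lambda_1$.
Apply Lemma \ref{lem::extension} to $\Lambda_2$ and $a=b=\theta\gamma$, and set $g:=s\,\theta(\gamma)$.
Then $(g^{-1}|g)_e\leq2N$.

Suppose that $|g|>4N+2\delta$.
We claim that $(g^{-k}|g)_e\leq2N+\delta$ for all $k\geq1$.
If this holds for $k$, then
\begin{align*}
(g^{-1}|g^{-k-1})_e=|g|-(g^{-k}|g)_e>2N+\delta,
\end{align*}
and \eqref{eq::hyperbolic} for the points $g^{-1},g^{-k-1},g$ gives the claim for $k+1$.
Lemma \ref{lem::triangle} now yields $D_2(g^{k+1})\geq D_2(g^k)+D_2(g)-O(1)$, so $D_2(g)\leq\ell_2(g)+O(1)$.
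This last inequality also holds if $|g|\leq4N+2\delta$.
As $s$ ranges over a finite set, we get
\begin{align*}
D_2(\theta\gamma)\leq\ell_2(g)+O(1)\leq K\ell_1(\theta^{-1}(s)\gamma)+O(1)\leq KD_1(\gamma)+O(1).
\end{align*}
The inequality between the entropies follows by counting.
\end{proof}

Hence the entropy depends only on the length function, and the quantity \eqref{eq::dvir} is non-negative.
The following lemma gives the ``if'' direction of all our theorems.

\begin{lemma}
\label{lem::converse}
If $\ell_2\circ\theta$ is proportional to $\ell_1$ for a virtual isomorphism $\theta$, or if both $\ell_i$ are Fuchsian, then $\dvir(\ell_1,\ell_2)=0$.
\end{lemma}

\begin{proof}
In the first case, Lemma \ref{lem::nonuniform} for $\theta$ and $\theta^{-1}$ gives $h_2\ell_2\circ\theta=h_1\ell_1$.
In the second case, $h_i\ell_i$ is the marked length spectrum of a hyperbolic surface.
By \cite{KM15}, the two surfaces have finite covers related by a $(1+\varepsilon)$-quasiconformal map.
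Such a map multiplies the lengths of closed geodesics by at most $1+\varepsilon$ \cite{Wol79}.
\end{proof}

\subsection{Anosov representations}

Let $G$ be a semisimple real algebraic group with closed Weyl chamber $\mathfrak a^+\subset\mathfrak a$.
Denote the Cartan and Jordan projections by $\kappa,\lambda\colon G\to\mathfrak a^+$, and let $\Theta$ be a non-empty set of simple restricted roots.
A representation $\rho\colon\Gamma\to G$ is \emph{$\Theta$-Anosov} if $\alpha\circ\kappa\circ\rho$ satisfies (D1) for every $\alpha\in\Theta$, see \cite{BPS19}.

\begin{defi}
A \emph{length functional} for a $\Theta$-Anosov representation $\rho$ is a linear combination $\varphi$ of the fundamental weights $\omega_\alpha$, $\alpha\in\Theta$, such that $\varphi\circ\kappa\circ\rho$ satisfies (D1).
\end{defi}

Hitchin representations are Anosov for the set of all simple roots \cite{Lab06}, so the forms in Theorem \ref{thm::hitchin_intro} are length functionals.

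\begin{lemma}
If $\varphi$ is a length functional, then $\varphi\circ\kappa\circ\rho$ is admissible, with length function $\ell^\varphi_\rho$.
\end{lemma}

\begin{proof}
Condition (D2) follows from $\|\kappa(g_1gg_2)-\kappa(g)\|\leq\|\kappa(g_1)\|+\|\kappa(g_2)\|$.
It suffices to check (D3) for each $\omega_\alpha$ with $\alpha\in\Theta$.
A positive multiple of $\omega_\alpha\circ\kappa$ is the logarithm of the operator norm in a proximal irreducible representation of $G$, whose composition $\rho'$ with $\rho$ is projective Anosov \cite[Section 4]{GW12}.
By \cite[Lemmas 2.5 and A.7]{BPS19}, there is $c>0$ such that $\|\rho'(ab)\|\geq c\|\rho'(a)\|\|\rho'(b)\|$ whenever $|ab|=|a|+|b|$.
This gives (D3).
Finally, $\lambda(g)=\lim\kappa(g^k)/k$.
\end{proof}

\subsection{Bowen--Margulis currents}

The \emph{symmetrization} of an admissible function $D$ is given by $d(x,x):=0$ and
\begin{align*}
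d(x,y):=D(x,y)+D(y,x)+2A+2B\qquad\text{for }x\neq y.
\end{align*}
By Lemma \ref{lem::triangle}, it is a left-invariant metric, and it is quasi-isometric to the word metric.
It is also hyperbolic.
Indeed, the $d$-Gromov product of $x$ and $y$ at $w$ equals $d(w,c)+O(1)$, where $c$ is a center of the triangle $w,x,y$.
Since $d(w,\cdot)$ is increasing up to a bounded error along geodesics from $w$, inequality \eqref{eq::hyperbolic} carries over to $d$.
The stable length of $d$ is
\begin{align*}
\ell^{\mathrm{sym}}(\gamma):=\ell(\gamma)+\ell(\gamma^{-1}).
\end{align*}

Let $\partial^2\Gamma$ be the set of pairs of distinct points of the circle $\partial\Gamma$.
We use the following results.

\begin{theorem}
\label{thm::currents}
Let $d$ be a left-invariant hyperbolic metric on $\Gamma$, quasi-isometric to the word metric.
Let $\mu_d$ be the Hausdorff measure of a visual metric for $d$ on $\partial\Gamma$, taken in its Hausdorff dimension.
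\begin{enumerate}
\item \cite{Coo93,BHM11} The measure $\mu_d$ is finite, has full support and has no atoms. Its class does not depend on the visual metric.
\item \cite{Fur02,BF17} The class of $\mu_d\otimes\mu_d$ contains a $\Gamma$-invariant Radon measure $m_d$ on $\partial^2\Gamma$.
\item \label{item::ergodic} \cite{BF17} For every ergodic probability measure preserving action of $\Gamma$ on a standard space $(\Omega,\nu)$, the diagonal action on $(\Omega\times\partial^2\Gamma,\nu\otimes m_d)$ is ergodic.
\item \label{item::classes} \cite{Fur02} If $d'$ is another such metric and $\mu_{d'}$ is equivalent to $\mu_d$, then the stable lengths of $d$ and $d'$ are proportional.
\end{enumerate}
\end{theorem}

The measure $m_d$ is the \emph{Bowen--Margulis current} of $d$.
We write $d_i$ for the symmetrization of $D_i$ and $m_i$ for its current.

\section{Straightening maps}
\label{sec::straightening}

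The bound in Lemma \ref{lem::nonuniform} depends on the virtual isomorphism.
In this section, we make it uniform by replacing $\theta$ with a better equivariant map.
Since the $D_i$ need not be symmetric, the map comes with a real-valued correction term.

\begin{ass}
We rescale $D_1$ and $D_2$ so that $h_1=h_2=1$.
In this section and the next, $\theta\colon\Lambda_1\to\Lambda_2$ is a virtual isomorphism with $\ell_2\circ\theta\leq K\ell_1$, where $1\leq K\leq2$.
A constant is \emph{uniform} if it depends only on $D_1$, $D_2$ and the word metrics.
\end{ass}

For $x\in\Gamma_1$ and $z\in\Gamma_2$, set
\begin{align*}
\psi(x,z):=\sup_{\gamma\in\Lambda_1}\big(D_2(z,\theta\gamma)-KD_1(x,\gamma)\big).
\end{align*}
This is finite by Lemma \ref{lem::nonuniform} and (D2), and $\psi(\gamma x,\theta(\gamma)z)=\psi(x,z)$ for $\gamma\in\Lambda_1$.
The term $\gamma=e$ shows that $\psi(x,z)\to\infty$ as $|z|\to\infty$, so $\psi(x,\cdot)$ attains its minimum.

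\begin{defi}
Let $r(x):=\min_z\psi(x,z)$.
A \emph{straightening map} for $\theta$ is a $\theta$-equivariant map $F\colon\Gamma_1\to\Gamma_2$ with $\psi(x,F(x))=r(x)$ for all $x$.
\end{defi}

Straightening maps exist because $\Lambda_1$ acts freely on $\Gamma_1$.
We fix one.
The function $r$ is $\Lambda_1$-invariant, so it takes finitely many values.

\begin{lemma}
\label{lem::cone}
There is a uniform constant $C$ such that for all $y\in\Gamma_1$ and $z\in\Gamma_2$,
\begin{align*}
\psi(y,z)\geq r(y)+D_2(z,F(y))-C.
\end{align*}
\end{lemma}

\begin{proof}
Choose an integer $T$ with $T/A-A-1>B(\delta+1)$, and set $C:=AT+1+B(\delta+1)$.
Write $z_0:=F(y)$.
If $|z^{-1}z_0|<T$, then $D_2(z,z_0)\leq AT$ and the claim is clear.

Otherwise, let $z_1$ be the point at distance $T$ from $z_0$ on a geodesic from $z_0$ to $z$.
Since $\psi(y,z_1)\geq r(y)=\psi(y,z_0)$, there is $\gamma\in\Lambda_1$ such that $w:=\theta\gamma$ satisfies
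\begin{align}
\label{eq::active}
D_2(z_1,w)-KD_1(y,\gamma)\geq r(y)-1\geq D_2(z_0,w)-KD_1(y,\gamma)-1.
\end{align}
Together with (D1), this gives
\begin{align*}
D_2(z_0,z_1)+D_2(z_1,w)-D_2(z_0,w)\geq T/A-A-1>B(\delta+1).
\end{align*}
So $(z_0|w)_{z_1}>\delta$ by Lemma \ref{lem::triangle}.
As $(z_0|z)_{z_1}=0$, inequality \eqref{eq::hyperbolic} forces $(z|w)_{z_1}\leq\delta$.
Using Lemma \ref{lem::triangle} again, and then (D2), we obtain
\begin{align*}
D_2(z,w)&\geq D_2(z,z_1)+D_2(z_1,w)-B(\delta+1)\\
&\geq D_2(z,z_0)+D_2(z_1,w)-AT-B(\delta+1).
\end{align*}
Subtracting $KD_1(y,\gamma)$ and applying \eqref{eq::active} proves the lemma.
\end{proof}

\begin{prop}
\label{prop::lipschitz}
There is a uniform constant $C_0$ such that for all $x,y\in\Gamma_1$,
\begin{align}
\label{eq::lipschitz}
D_2(F(x),F(y))+r(y)-r(x)\leq KD_1(x,y)+C_0.
\end{align}
Moreover, $F$ and $r$ are $L$-Lipschitz for the word metrics, with a uniform constant $L$.
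\end{prop}

\begin{proof}
By Lemma \ref{lem::triangle}, we have $D_1(x,\gamma)\leq D_1(x,y)+D_1(y,\gamma)+B$ for all $\gamma$.
Hence
\begin{align*}
\psi(y,z)\leq\psi(x,z)+KD_1(x,y)+2B.
\end{align*}
Taking $z=F(x)$ and applying Lemma \ref{lem::cone} gives \eqref{eq::lipschitz} with $C_0=C+2B$.

Now let $x$ and $y$ be adjacent.
Since $D_2\geq-A$, inequality \eqref{eq::lipschitz} for $(x,y)$ and for $(y,x)$ bounds $|r(y)-r(x)|$ uniformly.
It then bounds $D_2(F(x),F(y))$, and by (D1) also $|F(x)^{-1}F(y)|$.
\end{proof}

\section{The defect}
\label{sec::defect}

We now show that \eqref{eq::lipschitz} is rarely far from an equality when $K$ is close to $1$.
The reason is that losses add up along geodesics, while $F$ cannot shorten most long geodesics by a definite factor.

\begin{defi}
The \emph{defect} of $x,y\in\Gamma_1$ is
\begin{align*}
\sigma(x,y):=KD_1(x,y)-D_2(F(x),F(y))-r(y)+r(x).
\end{align*}
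\end{defi}

The defect is $\Lambda_1$-invariant.
By Proposition \ref{prop::lipschitz}, it is at least $-C_0$, and it is $L_0$-Lipschitz in each variable for a uniform $L_0$.
If $y$ lies on a geodesic from $x$ to $z$, the upper bound of Lemma \ref{lem::triangle} for $D_1$ and the lower bound for $D_2$ give
\begin{align}
\label{eq::superadditive}
\sigma(x,z)\geq\sigma(x,y)+\sigma(y,z)-3B.
\end{align}

Let $N$ be the constant of Lemma \ref{lem::extension} for $\Lambda=\Gamma=\Gamma_1$, which is uniform.
Fix $g\in\Gamma_1$.
An \emph{occurrence} of $g$ in $\gamma\in\Gamma_1$ is an element $a\in\Gamma_1$ with
\begin{align*}
|a|+|g|+|(ag)^{-1}\gamma|\leq|\gamma|+8N.
\end{align*}
Let $n_g(\gamma)$ be the number of occurrences, and set $\mathcal B(R):=\{\gamma\in\Gamma_1\mid D_1(\gamma)\leq R\}$.

\begin{lemma}
\label{lem::frequency}
There are $c_g>0$ and a sequence of radii $R\to\infty$, both independent of $\theta$ and $K$, along which
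\begin{align*}
\#\mathcal B(R)=e^{(1+o(1))R}\qquad\text{and}\qquad\frac1{\#\mathcal B(R)}\sum_{\gamma\in\mathcal B(R)}n_g(\gamma)\geq c_gR.
\end{align*}
\end{lemma}

\begin{proof}
We insert $g$ into shorter words.
Set $R_0:=A(|g|+2N+1)+2B$.
Let $\gamma\in\mathcal B(R-R_0)$, and write $\gamma=ab$ with $|\gamma|=|a|+|b|$.
There are at least $|\gamma|$ such factorizations.
By Lemma \ref{lem::extension}, there are $s,s'$ of length at most $N$ with $(a^{-1}|sg)_e\leq N$ and $((asg)^{-1}|s'b)_e\leq N$.
Then $\gamma':=asgs'b$ satisfies
\begin{align*}
|\gamma'|\geq|a|+|g|+|b|-6N,
\end{align*}
so $as$ is an occurrence of $g$ in $\gamma'$.
By Lemma \ref{lem::triangle}, (D2) and (D3), we have $\gamma'\in\mathcal B(R)$.
The pair $(a,b)$ is determined by $\gamma'$, $as$, $s$ and $s'$.
Therefore
\begin{align}
\label{eq::insertion}
\sum_{\gamma\in\mathcal B(R-R_0)}|\gamma|\leq\big(\#\{s\mid|s|\leq N\}\big)^2\sum_{\gamma'\in\mathcal B(R)}n_g(\gamma').
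\end{align}

For $R\geq R_0$, conditions (D1) and (D3) show that deleting a bounded number of final letters takes any element of $\mathcal B(R)$ into $\mathcal B(R-R_0)$.
So $\#\mathcal B(R)/\#\mathcal B(R-R_0)$ is bounded independently of $R$.
Since $h_1=1$, we can choose radii with $\#\mathcal B(R)=e^{(1+o(1))R}$.
Along them, $\mathcal B(R/2)$ is a negligible part of $\mathcal B(R-R_0)$, and elements outside $\mathcal B(R/2)$ have word length at least $R/(2A)$.
The claim follows from \eqref{eq::insertion}.
\end{proof}

\begin{prop}
\label{prop::rare}
There is a uniform constant $C_1$, and for every $g\in\Gamma_1$ a constant $C(g)$ independent of $\theta$ and $K$, such that the proportion $p$ of cosets $\Lambda_1x$ with $\sigma(x,xg)>C_1$ satisfies
\begin{align*}
p\leq C(g)(K-1).
\end{align*}
\end{prop}

\begin{proof}
Let $\gamma\in\Gamma_1$, and fix a geodesic $\gamma_0=e,\gamma_1,\dots,\gamma_{|\gamma|}=\gamma$.
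To an occurrence $a$ of $g$ in $\gamma$, associate the interval $[i,j]$ with
\begin{align*}
i=\min\{|a|,|\gamma|\},\qquad j=\min\{|a|+|g|,|\gamma|\}.
\end{align*}
The Gromov products $(e|\gamma)_a$ and $(e|\gamma)_{ag}$ are at most $4N$, and $|ag|\geq|a|+|g|-8N$.
By hyperbolicity, $a$ and $ag$ lie within a uniform distance $N'$ of $\gamma_i$ and $\gamma_j$, respectively.
In particular, the interval of $a$ meets the intervals of at most
\begin{align*}
M_g:=(2|g|+1)\,\#\{s\mid|s|\leq N'\}
\end{align*}
occurrences, including $a$ itself.

Set $C_1:=2L_0N'+C_0+6B+1$.
For $x\in\Gamma_1$, let $b(x,\gamma)$ be the number of occurrences $a$ with $\sigma(xa,xag)>C_1$.
Among them, we can choose $k\geq b(x,\gamma)/M_g$ with pairwise disjoint intervals.
For each of these intervals, $\sigma(x\gamma_i,x\gamma_j)\geq C_1-2L_0N'$.
Each of the $k+1$ complementary pieces of the geodesic from $x$ to $x\gamma$ has defect at least $-C_0$.
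Applying \eqref{eq::superadditive} at the $2k$ endpoints gives
\begin{align*}
\sigma(x,x\gamma)\geq k(C_1-2L_0N')-(k+1)C_0-6Bk=k-C_0\geq\frac{b(x,\gamma)}{M_g}-C_0.
\end{align*}
Right multiplication by $a$ permutes $\Lambda_1\backslash\Gamma_1$, so the average of $b(x,\gamma)$ over the cosets is $p\,n_g(\gamma)$.
Let $E(R)$ be the average of $\sigma(x,x\gamma)$ over all cosets and all $\gamma\in\mathcal B(R)$.
Along the radii of Lemma \ref{lem::frequency}, we obtain
\begin{align}
\label{eq::lower}
E(R)\geq\frac{p\,c_g}{M_g}R-C_0.
\end{align}

For an upper bound, we keep $\theta$ fixed and let $R\to\infty$.
The map $F$ is injective on every $\Lambda_1$-orbit, so its fibers have at most $[\Gamma_1:\Lambda_1]$ elements.
Since $h_2=1$, for $0<\eta<1$ and any $x$ we have
\begin{align*}
\#\{\gamma\mid D_2(F(x),F(x\gamma))\leq(1-\eta)R\}\leq e^{(1-\eta+o(1))R}=o(\#\mathcal B(R)).
\end{align*}
As $D_2\geq-A$ and $\eta$ is arbitrary, the average of $D_2(F(x),F(x\gamma))$ over $\mathcal B(R)$ is at least $R-o(R)$.
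The function $r$ is bounded, so $E(R)\leq(K-1)R+o(R)$.
Comparing with \eqref{eq::lower} gives the claim with $C(g)=M_g/c_g$.
\end{proof}

\section{Limits of straightening maps}
\label{sec::limit}

\subsection{The invariant measure}

Consider pairs of $L$-Lipschitz maps $F\colon\Gamma_1\to\Gamma_2$ and $r\colon\Gamma_1\to\R$.
We identify two pairs if they differ by a left translation of $F$ and the addition of a constant to $r$.
Every class $\omega=[F,r]$ has a unique representative with $F(e)=e$ and $r(e)=0$.
Pointwise convergence of these representatives makes the set $\widehat\Omega$ of classes a compact metrizable space.
The group $\Gamma_1$ acts on it continuously by
\begin{align*}
\gamma\cdot[F,r]:=[F(\gamma^{-1}\,\cdot\,),r(\gamma^{-1}\,\cdot\,)].
\end{align*}
For $x,y\in\Gamma_1$, the quantity
\begin{align*}
\sigma_\omega(x,y):=D_1(x,y)-D_2(F(x),F(y))-r(y)+r(x)
\end{align*}
depends continuously on $\omega$.
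With $C_2:=\max\{C_0,C_1\}+1$, we obtain a closed invariant subset
\begin{align*}
\Omega:=\{\omega\in\widehat\Omega\mid|\sigma_\omega(x,y)|\leq C_2\text{ for all }x,y\in\Gamma_1\}.
\end{align*}

\begin{prop}
\label{prop::measure}
If $\dvir(\ell_1,\ell_2)=0$, then $\Omega$ carries an ergodic $\Gamma_1$-invariant probability measure $\nu$.
\end{prop}

\begin{proof}
Choose virtual isomorphisms $\theta_n$, defined on subgroups $\Lambda_{1,n}$, with $\ell_2\circ\theta_n\leq K_n\ell_1$, where $K_n\in[1,2]$ and $K_n\to1$.
Let $\omega_n\in\widehat\Omega$ be the class of the pair constructed from $\theta_n$ in Section \ref{sec::straightening}, and let $\sigma_n$ be its defect.
The point $\omega_n$ is fixed by $\Lambda_{1,n}$.
Let $\nu_n$ be the image of the uniform measure on $\Lambda_{1,n}\backslash\Gamma_1$ under $x\mapsto x^{-1}\cdot\omega_n$.
These measures are invariant, and so is a subsequential weak limit $\nu_\infty$.

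Fix $g\in\Gamma_1$.
For $\omega=x^{-1}\cdot\omega_n$, we have
\begin{align*}
\sigma_\omega(e,g)=\sigma_n(x,xg)-(K_n-1)D_1(g).
\end{align*}
By Propositions \ref{prop::lipschitz} and \ref{prop::rare}, the $\nu_n$-measure of the open set $\{\omega\mid|\sigma_\omega(e,g)|>C_2\}$ tends to zero.
So this set is $\nu_\infty$-null.
The complement of $\Omega$ is a countable union of translates of such sets, so $\nu_\infty(\Omega)=1$.
Take for $\nu$ an extreme point of the set of invariant probability measures on $\Omega$.
\end{proof}

Let $\omega=[F,r]\in\Omega$.
The function $r$ cancels in $\sigma_\omega(x,y)+\sigma_\omega(y,x)$, so
\begin{align}
\label{eq::rough}
d_2(F(x),F(y))=d_1(x,y)+O(1)
\end{align}
with a uniform error.
Thus $F$ has a continuous injective boundary map $\partial F\colon\partial\Gamma_1\to\partial\Gamma_2$.
Both boundaries are circles, so $\partial F$ is a homeomorphism.

\begin{prop}
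\label{prop::current}
There is $c>0$ such that $(\partial F)^*m_2=c\,m_1$ for $\nu$-almost every $[F,r]$.
\end{prop}

\begin{proof}
Since $m_2$ is $\Gamma_2$-invariant, the Radon measure $m_\omega:=(\partial F)^*m_2$ depends only on $\omega=[F,r]$.
It satisfies $m_{\gamma\cdot\omega}=\gamma_*m_\omega$.
It also varies continuously with $\omega$, because pointwise convergence of quasi-isometries with fixed constants implies uniform convergence of their boundary maps.

By \eqref{eq::rough}, the map $\partial F$ is bi-Lipschitz for visual metrics of $d_1$ and $d_2$ with the same small parameter.
It therefore preserves the classes of their Hausdorff measures, and $m_\omega$ is equivalent to $m_1$.
Consequently, the measure on $\Omega\times\partial^2\Gamma_1$ obtained by integrating $m_\omega$ against $\nu$ is invariant and equivalent to $\nu\otimes m_1$.
Its density is an invariant function, hence constant by Theorem \ref{thm::currents}\eqref{item::ergodic}.
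\end{proof}

\subsection{Symmetries of a current}

The following dichotomy is the surface case of a phenomenon found by Furman \cite{Fur02}.
We deduce it from the theorem of Hinkkanen and Markovi\'c \cite{Hin90,Mar06} that a uniformly quasisymmetric group of orientation-preserving circle homeomorphisms is conjugate to a subgroup of $\PSL(2,\R)$.

\begin{lemma}
\label{lem::symmetries}
Let $d$ be as in Theorem \ref{thm::currents}, and let $\mathcal G$ be the group of orientation-preserving homeomorphisms of $\partial\Gamma$ that preserve $m_d$.
Then either $\Gamma$ has finite index in $\mathcal G$, or $\mathcal G$ is conjugate to $\PSL(2,\R)$.
In the second case, the stable length of $d$ is Fuchsian.
\end{lemma}

\begin{proof}
Identify $\partial\Gamma$ with $\R\cup\{\infty\}$ using an auxiliary hyperbolic structure.
A cyclically ordered quadruple $(\xi_1,\xi_2,\xi_3,\xi_4)$ determines the box $[\xi_1,\xi_2]\times[\xi_3,\xi_4]$.
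The $m_d$-mass of this box is a positive, continuous and $\Gamma$-invariant function of the quadruple.
Call a quadruple, and its box, \emph{harmonic} if it lies in the $\PSL(2,\R)$-orbit of $(-1,0,1,\infty)$.
Since $\Gamma$ acts cocompactly on this orbit, the masses of harmonic boxes lie in an interval $[c',c'']\subset(0,\infty)$.

Every box is M\"obius equivalent to $[-T,-1/T]\times[1/T,T]$ for a unique $T>1$.
These boxes exhaust $(-\infty,0)\times(0,\infty)$, which contains infinitely many disjoint dilates of a harmonic box.
So there is $T_0$ such that every box with $T>T_0$ contains more than $c''/c'$ disjoint harmonic boxes, and hence has mass greater than $c''$.
Elements of $\mathcal G$ therefore send harmonic quadruples to quadruples with $T\leq T_0$.
The cyclic shift of a harmonic quadruple is harmonic, so the cross ratios of the images stay in a compact set.
This means that $\mathcal G$ is uniformly quasisymmetric.

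After a conjugation, $\mathcal G$ is thus the stabilizer of $m_d$ in $\PSL(2,\R)$, which is a closed subgroup.
It contains $\Gamma$, which is a cocompact lattice in $\PSL(2,\R)$ because it acts properly and cocompactly on triples.
The Lie algebra of $\mathcal G$ is normalized by $\Gamma$, so it is trivial or equal to $\mathfrak{sl}(2,\R)$.
In the first case, $\mathcal G$ is discrete and contains $\Gamma$ with finite index.
In the second case, $m_d$ is a multiple of the Liouville measure.
Then $\mu_d$ is in the Lebesgue class, and Theorem \ref{thm::currents}\eqref{item::classes} applies to $d$ and an orbit metric of $\Gamma$ in the hyperbolic plane.
\end{proof}

\subsection{Rigidity of length functions}

We can now prove the result from which all theorems of the introduction follow.

\begin{theorem}
\label{thm::main}
Let $\ell_1,\ell_2$ be the length functions of admissible functions on $\Gamma_1,\Gamma_2$.
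If $\dvir(\ell_1,\ell_2)=0$, then one of the following holds:
\begin{enumerate}
\item $\ell_1^{\mathrm{sym}}$ and $\ell_2^{\mathrm{sym}}$ are both Fuchsian;
\item there is a virtual isomorphism $\theta\colon\Lambda_1\to\Lambda_2$ such that $h_1\ell_1-h_2\ell_2\circ\theta$ is a homomorphism $\Lambda_1\to\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Normalize $h_1=h_2=1$, and let $\nu$ be as in Proposition \ref{prop::measure}.
By Proposition \ref{prop::current}, the symmetry groups $\mathcal G_1$ and $\mathcal G_2$ of $m_1$ and $m_2$ are conjugate.
If they are uncountable, Lemma \ref{lem::symmetries} gives the first alternative.
Otherwise, $\Gamma_i$ has finite index in $\mathcal G_i$ for $i=1,2$, and we assume this from now on.

The homeomorphisms $f\colon\partial\Gamma_1\to\partial\Gamma_2$ with $f^*m_2=c\,m_1$ form at most two cosets of $\mathcal G_2$, and so finitely many cosets of $\Gamma_2$.
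Hence there is such an $f$ for which
\begin{align*}
\Omega_f:=\{[F,r]\in\Omega\mid\partial F\in\Gamma_2f\}
\end{align*}
has positive measure.
Set $\Lambda_1:=\Gamma_1\cap f^{-1}\Gamma_2f$ and $\theta(\gamma):=f\gamma f^{-1}$.
Both $\Gamma_1$ and $f^{-1}\Gamma_2f$ have finite index in $\mathcal G_1$, so $\theta$ is a virtual isomorphism.
The set $\Omega_f$ is $\Lambda_1$-invariant.

Represent $\omega\in\Omega_f$ by the pair $(F_\omega,r_\omega)$ with $\partial F_\omega=f$ and $r_\omega(e)=0$.
Two quasi-isometries with the same boundary map are at a distance bounded in terms of their constants.
So $F_\omega(e)$ stays in a finite set, and $F_\omega(\gamma)$ is at bounded distance from $\theta(\gamma)F_\omega(e)$ for $\gamma\in\Lambda_1$.
The bound on $\sigma_\omega(e,\gamma)$ then gives
\begin{align}
\label{eq::r}
r_\omega(\gamma)=D_1(\gamma)-D_2(\theta\gamma)+O(1),
\end{align}
with an error independent of $\omega\in\Omega_f$ and $\gamma\in\Lambda_1$.
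Define
\begin{align*}
u(\gamma):=\frac1{\nu(\Omega_f)}\int_{\Omega_f}r_\omega(\gamma)\,d\nu(\omega).
\end{align*}
We have $r_\omega(\gamma\gamma')=r_\omega(\gamma)+r_{\gamma^{-1}\cdot\omega}(\gamma')$, so the invariance of $\nu$ makes $u$ a homomorphism on $\Lambda_1$.
Averaging \eqref{eq::r} for $\gamma^k$, dividing by $k$ and letting $k\to\infty$ yields $u=\ell_1-\ell_2\circ\theta$.
\end{proof}

\begin{cor}
\label{cor::metrics}
Assume that $\ell_i(\gamma^{-1})=\ell_i(\gamma)$ for all $\gamma\in\Gamma_i$ and $i=1,2$.
Then $\dvir(\ell_1,\ell_2)=0$ if and only if both $\ell_i$ are Fuchsian, or $\ell_2\circ\theta$ is proportional to $\ell_1$ for a virtual isomorphism $\theta$.

For negatively curved Riemannian metrics on $S_1$ and $S_2$, this happens if and only if both have constant curvature or they have homothetic finite covers.
\end{cor}

\begin{proof}
Here $\ell_i^{\mathrm{sym}}=2\ell_i$, and a homomorphism to $\R$ that is invariant under inversion vanishes.
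So the first statement follows from Theorem \ref{thm::main} and Lemma \ref{lem::converse}.
The second follows because a negatively curved metric on a closed surface is determined by its marked length spectrum \cite{Ota90,Cro90}.
\end{proof}

Together with Example \ref{ex::metrics}, this proves Theorem \ref{thm::metrics_intro}.

\section{Rigidity of representations}
\label{sec::representations}

In the second alternative of Theorem \ref{thm::main}, the normalized lengths agree on the commutator subgroup of $\Lambda_1$.
This is enough to compare two representations, by an argument of Dal'bo and Kim \cite{DK00}.
It rests on a theorem of Benoist \cite{Ben97}: for a Zariski dense subgroup of a connected semisimple real algebraic group, the closure of the rays through its Jordan projections is a convex cone with non-empty interior.
This cone is called the \emph{limit cone}.

By an \emph{adjoint simple group}, we mean the group of real points of a Zariski connected simple real algebraic group of adjoint type.

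\begin{lemma}
\label{lem::goursat}
Let $\Lambda$ be a closed surface group of genus at least $2$, and let $\rho_i\colon\Lambda\to G_i$ be Zariski dense representations into adjoint simple groups.
Let $N_i\colon\mathfrak a_i^+\to\R$ be continuous and positively homogeneous of degree one, with $N_i(\lambda(\rho_i(\gamma)))>0$ for $\gamma\neq e$.
Assume that $N_1\circ\lambda\circ\rho_1=N_2\circ\lambda\circ\rho_2$ on $[\Lambda,\Lambda]$.

Then $\rho_2=\tau\circ\rho_1$ for an isomorphism $\tau\colon G_1\to G_2$ of real algebraic groups.
The induced linear map $\tau_*\colon\mathfrak a_1^+\to\mathfrak a_2^+$ satisfies $N_1=N_2\circ\tau_*$ on a cone with non-empty interior.
\end{lemma}

\begin{proof}
By Goursat's lemma, the Zariski closure of $(\rho_1,\rho_2)(\Lambda)$ is $G_1\times G_2$ or the graph of an isomorphism.
It is connected and semisimple in both cases, so the image of $[\Lambda,\Lambda]$ is Zariski dense in it.
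On the limit cone of this image, we have $N_1(a_1)=N_2(a_2)$.

Suppose that the closure is $G_1\times G_2$.
At an interior point of the limit cone, we can rescale $a_1$ slightly while fixing $a_2$, and this forces $N_1(a_1)=0$.
By convexity and continuity, $N_1$ vanishes on the whole cone, which contradicts positivity.
So the closure is a graph.
The last claim follows from Benoist's theorem for $\rho_1([\Lambda,\Lambda])$.
\end{proof}

\begin{theorem}
\label{thm::anosov}
Let $\rho_i\colon\Gamma_i\to G_i$ be Zariski dense Anosov representations into adjoint simple groups, with length functionals $\varphi_i$.
Then $\dvir(\ell^{\varphi_1}_{\rho_1},\ell^{\varphi_2}_{\rho_2})=0$ if and only if one of the following holds:
\begin{enumerate}
\item $G_1\cong G_2\cong\PGL(2,\R)$;
\item $\rho_2\circ\theta=\tau\circ\rho_1$ for a virtual isomorphism $\theta$ and an isomorphism $\tau\colon G_1\to G_2$ such that $\varphi_2\circ\tau_*$ is a positive multiple of $\varphi_1$.
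\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions are sufficient by Lemma \ref{lem::converse}.
Conversely, apply Theorem \ref{thm::main}.
In its first alternative, $(\varphi_i+\varphi_i\circ\iota)\circ\lambda\circ\rho_i$ is a multiple of the translation length of a Fuchsian representation $j_i\colon\Gamma_i\to\PGL(2,\R)$.
Lemma \ref{lem::goursat} for $\rho_i$ and $j_i$ gives $G_i\cong\PGL(2,\R)$.
In the second alternative, apply Lemma \ref{lem::goursat} to $\rho_1|_{\Lambda_1}$ and $\rho_2\circ\theta$ with $N_i=h_i\varphi_i$.
The linear forms $h_1\varphi_1$ and $h_2\varphi_2\circ\tau_*$ agree on an open set, so they are equal.
\end{proof}

Hitchin representations need not be Zariski dense.
Their Zariski closures were classified by Guichard, and a proof appears in \cite{Sam24}.
For a Hitchin representation into $\PSL(n,\R)$, the identity component of the Zariski closure is a split adjoint simple group that acts irreducibly.
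Up to conjugation, it is one of the following:
\begin{itemize}
\item the principal $\PGL_2$, which occurs exactly for Fuchsian representations;
\item the projective symplectic group for even $n$, or the special orthogonal group for odd $n$;
\item the exceptional group of type $\mathrm G_2$ for $n=7$;
\item the group $\PGL_n$.
\end{itemize}
For fixed $n$, isomorphic groups in this list are conjugate.

\begin{theorem}
\label{thm::hitchin}
Let $\rho_i\colon\Gamma_i\to\PSL(n,\R)$ be Hitchin representations, and let $\varphi\neq0$ be a non-negative combination of the simple roots.
Then $\dvir(\ell^\varphi_{\rho_1},\ell^\varphi_{\rho_2})=0$ if and only if both representations are Fuchsian, or $\rho_2$ is commensurable with $\rho_1$, or $\varphi\circ\iota=\varphi$ and $\rho_2$ is commensurable with $\rho_1^*$.
\end{theorem}

\begin{proof}
Since $\ell^\varphi_{\rho^*}=\ell^{\varphi\circ\iota}_\rho$, each condition is sufficient by Lemma \ref{lem::converse}.

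For the converse, let $H_i$ be the identity component of the Zariski closure of $\rho_i(\Gamma_i)$.
We apply Lemma \ref{lem::goursat} on finite index subgroups that map into the $H_i$.
This is possible because the Jordan projection of $\PGL(n,\R)$, restricted to $H_i$, is a continuous homogeneous function of the Jordan projection of $H_i$.

In the first alternative of Theorem \ref{thm::main}, the argument for Theorem \ref{thm::anosov} gives $H_i\cong\PGL(2,\R)$.
So both representations are Fuchsian.

In the second alternative, after shrinking $\Lambda_1$, we obtain $\rho_2\circ\theta=\tau\circ\rho_1$ for an isomorphism $\tau\colon H_1\to H_2$.
After a conjugation, $H_1=H_2=:H$.
Every automorphism of the complexification of $H$ is inner, unless $H=\PGL_n$ with $n\geq3$.
In that case, it is inner up to composition with duality.
The conjugating element is unique, as $H$ is adjoint, and so it is real.

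If $\tau$ is inner, then $\rho_1$ and $\rho_2$ are commensurable.
Otherwise, $\rho_1^*$ and $\rho_2$ are commensurable and $\tau_*=\iota$.
Then Lemma \ref{lem::goursat} gives $h_1\varphi=h_2\,\varphi\circ\iota$.
Since $\iota$ is an involution and $h_1,h_2>0$, we conclude that $\varphi\circ\iota=\varphi$.
\end{proof}

\end{document}
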